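\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\tg}{\mathbf{t}}

\begin{document}

\title[Regularizations of the grazing-sliding bifurcation]{Regularizations of the grazing-sliding bifurcation giving one saddle-node or arbitrarily many cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the regularization of a Filippov system, of any dimension, in which a periodic orbit touches the switching manifold with a contact of any order. First we prove that the non-smooth fold of periodic orbits becomes exactly one saddle-node whenever the transition function is concave near its upper end. This includes flat $C^\infty$ Sotomayor-Teixeira functions and $\tanh$, which the known theorems exclude even in the plane. For a quadratic contact we give an asymptotic formula for the bifurcation value. Then we show that monotonicity of the transition function is not enough: for a generic $C^\infty$ Sotomayor-Teixeira function, the number of limit cycles born from any hyperbolic repelling cycle grazing at a fold is unbounded.
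\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Filippov systems; regularization; grazing-sliding bifurcation; saddle-node bifurcation; cyclicity

\section{Introduction}

Systems with dry friction, relays or sliding mode control are commonly described by vector fields that jump across a switching manifold \cite{Fil}. The usual way of connecting them with smooth dynamics, due to Sotomayor and Teixeira \cite{ST}, is to interpolate between the two fields in a layer of width $\eps$ by means of a monotone transition function $\varphi$. The choice of $\varphi$ is largely arbitrary, so one needs to know which conclusions depend on it.

We consider this question for the grazing-sliding bifurcation, where a periodic orbit of one of the fields becomes tangent to the switching manifold. In the plane, if this orbit is repelling, it collides with an attracting sliding cycle and both disappear. In higher dimension the return map is, to leading order, continuous and piecewise linear \cite{BKN}. The signs of two determinants then decide whether the periodic orbit persists or disappears in such a non-smooth fold \cite{BFHH}.

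One expects the regularization to turn the non-smooth fold into a single saddle-node. Bonet and Seara gave evidence for this in \cite{BS16}. They proved it in \cite{BS21} for planar systems and $C^1$ transition functions with $\varphi''(1^-)\neq0$, and indicated that other finite orders are analogous. Kristiansen \cite{K20} proved it for planar systems and functions that approach their limits algebraically, and later for a parameter regime of a model of hysteresis \cite{K22}. Novaes and Rond\'on \cite{NR} studied planar contacts of higher order at the grazing value of the parameter, for transition functions of finite order. These proofs rest on a leading power of $1-\varphi$, which determines a blow-up. Hence they apply to no $C^\infty$ Sotomayor-Teixeira function, nor to $\tanh$. For $\tanh$, the passage of the slow manifold near a fold was described in \cite{K17}.

This paper has two aims. The first is to prove the saddle-node theorem with no assumption on the dimension, on the order of the contact, or on the rate at which $\varphi$ tends to $1$. We only ask for a convexity condition, which holds as soon as $\varphi$ has finitely many inflection points. The second is to show that the theorem is false without some such condition.

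Section \ref{sec:SN} deals with the first aim. We show that the periodic orbits form one curve. Along it, the derivative of the return map is governed by a single number $\theta\in(0,1]$, the contraction accumulated in the layer, and convexity forces $\theta$ to increase. This is an adaptation of the classical fact that a scalar equation with convex right hand side has a convex period map (see \cite{Llo}). Neither Fenichel theory nor blow-up is needed to count the orbits. We also compute the bifurcation value, by one formula that covers transition functions of finite order, flat, exponential and algebraic.

In Section \ref{sec:G} we prove that, for a residual set of $C^\infty$ Sotomayor-Teixeira functions, the number of periodic orbits is unbounded as $\eps\to0$. The technical proofs are collected in Section \ref{sec:proofs}.

Unbounded numbers of limit cycles in regularized systems were found by Huzak and Kristiansen \cite{HK} near a two-fold, and by Huzak and Perez \cite{HP} with non-monotone transition functions. In both works the cycles are canards, and a transition function is constructed for each prescribed number of cycles. Here there are no canards, and a single generic monotone function works for every number of cycles and every family with a non-smooth fold at a quadratic contact.

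\section{The regularization of the grazing-sliding bifurcation}\label{sec:SN}

Let $X^\pm_\mu$ be vector fields on an open set of $\RR^{n+1}$, $n\ge1$, of class $C^\infty$ jointly with the parameter $\mu\in\RR$. Let $y$ be the last coordinate and $\Sigma=\{y=0\}$. The Filippov system equals $X_\mu^+$ for $y>0$ and $X_\mu^-$ for $y<0$. Writing $Xy$ for the derivative of $y$ along $X$, we assume:
\begin{itemize}
\item[(H1)] $X_0^+$ has a periodic orbit $\Gamma_0\subset\{y\ge0\}$ with $\Gamma_0\cap\Sigma=\{0\}$, and $g_0:=(X_0^-y)(0)>0$.
\end{itemize}
We put $c=\frac12\big((X_0^+)^2y\big)(0)\ge0$. The contact is a visible fold when $c>0$. Unless we say otherwise it may have any order, even infinite.

The vector $X_0^+(0)$ is tangent to $\Sigma$. Take linear coordinates $(x,u)\in\RR\times\RR^{n-1}$ on $\Sigma$ in which this vector is $\partial_x$, and extend them near the origin as first integrals of $X_\mu^-$. The coordinate $y$ is not changed. We write $w=(u,y)\in\RR^n$, and $\e$ denotes the unit vector of the $y$ axis. Let $P^+_\mu$ be the Poincar\'e map of $X_\mu^+$ on $\{x=0\}$, and $A=DP_0^+(0)$. We also assume:
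\begin{itemize}
\item[(H2)] $\det(I-A)\ne0$, and the fixed point $z_\mu$ of $P_\mu^+$ near $0$ crosses $\Sigma$ with nonzero speed.
\end{itemize}
We choose the parameter so that $\e^Tz_\mu=\mu$. Define
\begin{equation}\label{eq:kappa}
\m=(A-I)^{-1}A\e,\qquad \kappa=\e^T\m,\qquad \Pi_\theta=I-(1-\theta)\e\e^T .
\end{equation}
The formula for the determinant of a rank one perturbation gives
\[
\det(I-A\Pi_\theta)=\big(1-\kappa(1-\theta)\big)\det(I-A).
\]
The matrices $A$ and $A\Pi_0$ are the linear parts of the Filippov return map without and with sliding. So $\kappa<1$ is the case of persistence and $\kappa>1$ is the non-smooth fold of \cite{BFHH}. In the plane $A$ is the multiplier $\lambda>0$ of $\Gamma_0$ and $\kappa=\lambda/(\lambda-1)$. Thus $\kappa>1$ means that $\Gamma_0$ is repelling.

A \emph{transition function} is a nondecreasing $C^1$ function $\varphi:\RR\to[-1,1]$ with $\varphi(\pm\infty)=\pm1$, which is $C^2$ for large $v$ and satisfies
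\begin{equation}\label{eq:tail}
v\varphi'(v)\to0,\qquad v^2\varphi''(v)\to0\qquad\text{as } v\to+\infty .
\end{equation}
Condition \eqref{eq:tail} says that $\varphi(y/\eps)\to1$ in $C^2$ on compact subsets of $\{y>0\}$. It is trivial for the Sotomayor-Teixeira functions, which equal $\pm1$ for $\pm v\ge1$. The regularized field is
\[
Z_{\mu,\eps}=\frac{1+\varphi(y/\eps)}2X_\mu^++\frac{1-\varphi(y/\eps)}2X_\mu^- .
\]
Let $v_+=\sup\{v:\varphi(v)<1\}\le+\infty$, fix $v_1$ with $\varphi(v_1)=0$, and put
\[
h=\frac{1-\varphi}{1+\varphi}\in[0,\infty],\qquad H_\eps(y)=h(y/\eps).
\]
Near the origin, and where $H_\eps$ is finite, the orbits of $Z_{\mu,\eps}$ are the solutions of
\begin{equation}\label{eq:local}
\frac{dw}{dx}=V(x,w,\mu)+g(x,w,\mu)H_\eps(y)\,\e,\qquad V=\frac{X_\mu^+w}{X_\mu^+x},\quad g=\frac{X_\mu^-y}{X_\mu^+x}.
\end{equation}
We write $f=\e^TV$. At the origin $f=0$ and $g=g_0$. We work in a neighborhood where $|y|\le1$, $g_0/2\le g\le2g_0$ and $|f|<\min\{1,g\}$.

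Let $\Phi(x,\zeta,\mu)$ be the solution of $dw/dx=V$ with $\Phi(0,\zeta,\mu)=\zeta$. For small $\tau>0$ consider the local sections $\SSS^\pm=\{x=\pm\tau\}$. As is usual for discontinuity maps \cite{BKN}, we label the point $\Phi(-\tau,\zeta,\mu)$ of $\SSS^-$ by
\[
\zeta=(\xi,s)\in\RR^{n-1}\times\RR .
\]
Let $P_{\mu,\eps}$ be the return map of $Z_{\mu,\eps}$ to $\SSS^-$ in this coordinate. We consider it on a box $\mathcal D=\{|\xi|\le Kr,\ |s|\le r\}$ independent of $\mu$ and $\eps$. A \emph{cycle} will be a periodic orbit given by a fixed point of $P_{\mu,\eps}$ in $\mathcal D$.

\begin{remark}
For $n=1$, every periodic orbit contained in a small fixed neighborhood of $\Gamma_0$ is a cycle. Indeed, near the origin $x$ does not decrease and $x+y$ increases along $Z_{\mu,\eps}$, and elsewhere $Z_{\mu,\eps}$ is close to $X_0^+$. So the orbit cuts $\SSS^-$ at periodic points of the increasing map $P_{\mu,\eps}$, and these are fixed. For $n\ge2$ there may also be periodic orbits that close after several turns. We do not count them.
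\end{remark}

\subsection{Previous results}

The closest known results are the following. Neither is used in our proofs.

\begin{theorem}[\cite{BS21,K20}]\label{thm:old}
Let $n=1$, $c>0$ and $\kappa>1$. In each of the following cases, for small $\eps$, the family $Z_{\mu,\eps}$ has a locally unique saddle-node of periodic orbits, at a value $\mu^*$.
\begin{itemize}
\item \cite{BS21} $\varphi$ is a Sotomayor-Teixeira function, smooth on $[-1,1]$, with $\varphi''(1^-)\ne0$. For families of the form $X_\mu^+(x,y)=X_0^+(x,y-\mu)$, $X^-_\mu=(0,1)$, one has $\mu^*=\eps-\delta_0^*\eps^{4/3}+\OO(\eps^{5/3})$, where $\delta_0^*$ is determined by a Riccati equation.
\item \cite{K20} $\varphi$ is smooth, $\varphi'>0$, and $1-\varphi(v)=v^{-k}\varphi_+(1/v)$ for large $v$, with $k\in\mathbb N$, $\varphi_+$ smooth and $\varphi_+(0)>0$, and similarly at $-\infty$. Then $\mu^*=\OO(\eps^{2k/(2k+1)})$.
\end{itemize}
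\end{theorem}

In \cite{K20} the function $\varphi$ may also depend on $\eps$, a possibility that we do not consider.

\subsection{The saddle-node bifurcation}

Our condition on the transition function is:
\begin{itemize}
\item[(C)] $h$ is convex on $[v_0,\infty)$ for some $v_0$ with $|\varphi(v_0)|<1$.
\end{itemize}
It holds if $\varphi$ is concave on $[v_0,\infty)$, because $h=2/(1+\varphi)-1$. In particular it holds if $\varphi''$ exists and does not change sign on some interval $(v_0,v_+)$. Indeed, $\varphi'\ge0$ tends to $0$ at $v_+$ without vanishing identically near it, so the sign must be $\varphi''\le0$. Thus (C) includes both cases of Theorem \ref{thm:old}, as well as $\tanh$, $\operatorname{erf}$ and the usual $C^\infty$ steps.

\begin{theorem}\label{thm:main}
Assume (H1), (H2) and $\kappa\ne1$, and let $\varphi$ be any transition function. There are $\tau,K,r,\eps_0>0$ and $\mu_0\in(0,Kr)$ such that the following holds for $0<\eps\le\eps_0$.
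\begin{itemize}
\item[(a)] The solutions of $P_{\mu,\eps}(\xi,s)=(\xi,s)$ with $(\xi,s)\in\mathcal D$ and $|\mu|\le Kr$ form a $C^1$ curve
\[
\xi=\xi_\eps(s),\qquad \mu=M_\eps(s),\qquad |s|\le r .
\]
A cycle has the multiplier $1$ if and only if $M_\eps'(s)=0$. The cycles tend to $\Gamma_0$ as $(\mu,\eps)\to0$.
\item[(b)] If $\kappa<1$, then $M_\eps'>0$ and there is exactly one cycle for each $|\mu|\le\mu_0$.
\item[(c)] If $\kappa>1$, then $\mu^*(\eps):=\min M_\eps$ tends to $0$ with $\eps$. There is no cycle for $-\mu_0\le\mu<\mu^*$, and there are at least two for $\mu^*<\mu\le\mu_0$.
\item[(d)] If $\kappa>1$ and (C) holds, then $M_\eps$ has a single critical point $s^*$, and
\begin{equation}\label{eq:nondeg}
M_\eps'(s_2)-M_\eps'(s_1)\ge s_2-s_1\qquad\text{for } s_1<s_2\text{ near } s^*.
\end{equation}
There is exactly one cycle for $\mu=\mu^*$, and there are exactly two for $\mu^*<\mu\le\mu_0$. If $n=1$, these two are hyperbolic, one attracting and one repelling.
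\item[(e)] If (C) holds and $\det(I+A)\det(I+A\Pi_0)<0$, exactly one cycle of the curve has the multiplier $-1$.
\end{itemize}
\end{theorem}

\begin{remark}
Inequality \eqref{eq:nondeg} is the nondegeneracy of the saddle-node, in a form that makes sense for $\varphi\in C^1$. If $\varphi\in C^2$, then $M_\eps\in C^2$ and $M_\eps''(s^*)\ge1$. The proof shows that $DP_{\mu,\eps}=A\Pi_{1-1/\kappa}+\OO(\tau)$ at the bifurcation. So the center manifold is one-dimensional, for small $\tau$, if $1$ is a simple eigenvalue of $A\Pi_{1-1/\kappa}$ and no other eigenvalue has modulus one. This is automatic in the plane.
\end{remark}

To locate $\mu^*$ we use a scalar model. Given a continuous nonincreasing $k:\RR\to[0,\infty]$ and $S\in\RR$, consider
\begin{equation}\label{eq:model}
\frac{d\eta}{dT}=k(T^2+\eta),\qquad \eta(-\infty)=S .
\end{equation}
There is at most one solution, because the distance between two solutions cannot increase. When there is a bounded solution we put
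\[
J_k(S)=\eta(+\infty)-S,\qquad \MM_k(S)=S+\kappa J_k(S).
\]
Let $k_0(Y)=\exp(-Y)$. For $\gamma\ne0$ let $k_\gamma(Y)=(1+\gamma Y)^{-1/\gamma}$ where $1+\gamma Y>0$, extended by $0$ if $\gamma<0$ and by $+\infty$ if $\gamma>0$.

\begin{theorem}\label{thm:value}
Assume (H1), (H2), $c>0$ and $\kappa>1$. Suppose that $h$ is $C^2$ with $h'<0$ on a left neighborhood of $v_+$, and that
\begin{equation}\label{eq:mises}
\lim_{v\uparrow v_+}\frac{h(v)h''(v)}{h'(v)^2}=1+\gamma,\qquad -1<\gamma<2 .
\end{equation}
Then (C) holds. For small $\eps$ define $v_\eps$, near $v_+$, and $\sigma_\eps$ by
\[
h(v_\eps)|h'(v_\eps)|=\frac{c\,\eps}{g_0^2},\qquad \sigma_\eps=\eps\,\frac{h(v_\eps)}{|h'(v_\eps)|}.
\]
Then $\omega_\gamma(\kappa):=\min\MM_{k_\gamma}$ exists, and
\begin{equation}\label{eq:value}
\mu^*(\eps)=\eps v_\eps+\big(\omega_\gamma(\kappa)+o(1)\big)\sigma_\eps .
\end{equation}
Moreover, $\omega_0(\kappa)=\frac12\log\pi+\kappa\log\kappa-(\kappa-1)\log(\kappa-1)$.
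\end{theorem}

Hypothesis \eqref{eq:mises} and the profiles $k_\gamma$ are borrowed from extreme value theory, where \eqref{eq:mises} is the von Mises condition \cite{dHF}.

We now state the properties of the two maps that compose $P_{\mu,\eps}$ and deduce Theorem \ref{thm:main} from them. Theorem \ref{thm:value} is proved in Section \ref{sec:value}.

\subsection{The exterior map}

We always choose $\tau$ first, then $r$, and finally $\eps_0$. In the proof of Theorem \ref{thm:main}, the constants $C$ and those in $\OO(\cdot)$ do not depend on these three numbers. We write $o_\eps$ for a quantity that tends to $0$ with $\eps$, uniformly in the other variables, once $\tau$ and $r$ are fixed.

We regard $\mu$ as a variable with $d\mu/dx=0$ and put $q=(w,\mu)$. The symbols $\e$ and $\Pi_\theta$ are also used in the space of $q$, where $\e$ is still the direction of $y$. The orbit $\Gamma_0$ gives $q_0(x)=(\Phi(x,0,0),0)$. Its $y$ component satisfies $y_0(0)=0$ and $y_0(x)>0$ for $x\ne0$. We have
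\[
P(\zeta,\mu):=P_{\mu,\eps}(\zeta)=R_\eps\circ Q_\eps\circ\Psi(\zeta,\mu),\qquad \Psi(\zeta,\mu)=(\Phi(-\tau,\zeta,\mu),\mu).
\]
The inner map $Q_\eps$ is the flow of \eqref{eq:local} from $\SSS^-$ to $\SSS^+$. The exterior map $R_\eps$ gives the label of the next point on $\SSS^-$. Clearly $D\Psi=I+\OO(\tau)$.

The arc of $\Gamma_0$ from $\SSS^+$ to $\SSS^-$ lies in $\{y>y_\tau\}$ for some $y_\tau>0$. Near this arc $Z_{\mu,\eps}\to X_\mu^+$ in $C^2$, by \eqref{eq:tail}. Hence, on a neighborhood of $q_0(\tau)$,
\begin{equation}\label{eq:ext}
R_\eps\to R_0\ \text{ in } C^2,\qquad |R_\eps-R_0|\le C_\tau H_\eps(y_\tau),\qquad R_0(\Phi(\tau,\zeta,\mu),\mu)=P_\mu^+(\zeta).
\end{equation}
Let $\dot z$ be the derivative of $z_\mu$ at $\mu=0$, so that $\e^T\dot z=1$. Differentiating $P_\mu^+(z_\mu)=z_\mu$ and using \eqref{eq:ext}, we get, for $q$ near $q_0(\tau)$ and small $\eps$,
\begin{equation}\label{eq:DR}
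DR_\eps(q)=\big(A,\ (I-A)\dot z\big)+\OO(\tau).
\end{equation}

\subsection{The inner map}

Let $q(x)$ be the solution of \eqref{eq:local} with $q(-\tau)=\Psi(\zeta,\mu)$, and $y(x)$ its $y$ component. For $x'\le x$, let $W(x,x')$ be the fundamental matrix of the variational equation along it. Put
\[
\theta(x,x')=\exp\int_{x'}^xg\,H_\eps'(y(t))\,dt\in(0,1],\qquad \theta=\theta(\tau,-\tau).
\]

\begin{proposition}\label{prop:inner}
Let $\varphi$ be any transition function and let $\tau$ be small. For $(\zeta,\mu,\eps)$ small enough, $q(x)$ is defined on $[-\tau,\tau]$ and:
\begin{itemize}
\item[(i)] $y(x)\ge\eps v_1$ and $|q(x)-q_0(x)|\le C(|\zeta|+|\mu|)+o_\eps$.
\item[(ii)] The minimum of $y(x)$ is interior, and $\max_xH_\eps(y(x))\to0$ as $(\zeta,\mu,\eps)\to0$.
\item[(iii)] $W(x,x')=\Pi_{\theta(x,x')}+\OO(\tau)$.
\end{itemize}
\end{proposition}

By (iii) and \eqref{eq:DR}, the derivative of $P$ with respect to $(\zeta,\mu)$ is
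\begin{equation}\label{eq:DP}
DP=\big(A\Pi_\theta,\ (I-A)\dot z\big)+\OO(\tau).
\end{equation}
The next proposition describes how this matrix varies. It is the only step where (C) is needed.

\begin{proposition}\label{prop:convex}
Assume (C), and fix $\vartheta\in(0,\frac12)$ and $K_1>0$. For small $\tau$ there is $r_1>0$ with the following property. Let $s\mapsto(\xi(s),s,\mu(s))$ be a $C^1$ curve with $|\xi'|,|\mu'|\le K_1$. Suppose that at $s=\bar s$ we have $|\zeta|+|\mu|+\eps\le r_1$ and $\theta=\bar\theta\in[\vartheta,1-\vartheta]$. Then for all $s_1<s_2$ close enough to $\bar s$ there is a number $E\ge(s_2-s_1)/\tau$ such that
\[
DP|_{s_2}-DP|_{s_1}=E\big(g_0\bar\theta\,A\e\e^T+\OO(\tau)\big).
\]
The constant in $\OO(\tau)$ depends only on $X^\pm_\mu$, $\vartheta$ and $K_1$.
\end{proposition}

The last proposition relates $M_\eps$ to the model \eqref{eq:model}. It is not used in the proof of Theorem \ref{thm:main}, and it does not require (C).

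\begin{proposition}\label{prop:limit}
In the setting of Theorem \ref{thm:main}, let $c>0$. Take sequences $\eps_j,\sigma_j\to0^+$ and $b_j=o(\sqrt{\sigma_j})$. Suppose that the functions
\[
k^j(Y)=\frac{g_0}{\sqrt{c\sigma_j}}\,H_{\eps_j}(b_j+\sigma_jY)
\]
converge pointwise to a continuous $k:\RR\to[0,\infty]$. Suppose also that $k^j(Y)\le C_0Y^{-\beta}$ for $Y\ge1$, with $C_0$ and $\beta>\frac12$ independent of $j$. Then \eqref{eq:model} has a bounded solution for every $S$ and, locally uniformly in $S$,
\begin{equation}\label{eq:limit}
\frac{M_{\eps_j}(b_j+\sigma_jS)-b_j}{\sigma_j}\longrightarrow\MM_k(S).
\end{equation}
If moreover $k$ is finite and locally Lipschitz, all the $k^j$ vanish on a common half-line, and $k^j-k=\OO(d_j)$ on compact sets, then the error in \eqref{eq:limit} is $\OO(d_j+|b_j|/\sqrt{\sigma_j}+\sqrt{\sigma_j})$ on compact sets.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

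\subsubsection*{The curve of cycles}
Let $F(\zeta,\mu)=(I-A)^{-1}(\zeta-P(\zeta,\mu))$. By Proposition \ref{prop:inner}(i) and \eqref{eq:ext}, $F(0,0)=o_\eps$. By \eqref{eq:kappa} and \eqref{eq:DP},
\begin{equation}\label{eq:DF}
\partial_sF=\e-(1-\theta)\m+\OO(\tau),\qquad D_{(\xi,\mu)}F=\Lambda+\OO(\tau),
\end{equation}
where $\Lambda(\xi,\mu)=(\xi,0)-\mu\dot z$. The linear map $\Lambda$ does not depend on $\theta$. It is invertible, because
\begin{equation}\label{eq:Lambda}
\e^T\Lambda(\xi,\mu)=-\mu .
\end{equation}

Use the norm $\max\{|\xi|,|\mu|\}$. For small $\tau$ and fixed $s$, the map
\[
(\xi,\mu)\mapsto(\xi,\mu)-\Lambda^{-1}F(\xi,s,\mu)
\]
has Lipschitz constant at most $\frac12$, and it moves the origin by at most $C_1|s|+o_\eps$. Take $K=\max\{1,4C_1\}$. For small $r$ and $\eps$ and every $|s|\le r$, this map sends the ball of radius $Kr$ into its interior. Its unique fixed point $(\xi_\eps(s),M_\eps(s))$ is $C^1$ in $s$ by the implicit function theorem. From now on we omit the subscript $\eps$. For every $(\bar\xi,\bar\mu)$ in the ball,
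\begin{equation}\label{eq:approx}
|(\xi(s),M(s))-(\bar\xi,\bar\mu)|\le C|F(\bar\xi,s,\bar\mu)| .
\end{equation}
In particular $|(\xi(s),M(s))|\le C|s|+o_\eps$.

The tangent vector $\tg=(\xi',1,M')$ spans the kernel of $DF$. Therefore $D_\zeta F$ is singular, that is, $1$ is a multiplier, exactly when $M'=0$. By \eqref{eq:DF}, $|\tg|\le C$. Applying $\e^T$ to $DF\,\tg=0$ and using \eqref{eq:Lambda}, we obtain
\begin{equation}\label{eq:Mprime}
M'(s)=1-\kappa+\kappa\,\theta(s)+\OO(\tau),
\end{equation}
where $\theta(s)$ is the value of $\theta$ along the curve.

Put $c_1=\frac12\min\{1,|\kappa-1|\}$ and $\mu_0=c_1r/2$. If $\kappa<1$, then $M'\ge c_1$ for small $\tau$. Since $M(0)=o_\eps$, this proves (b).

\subsubsection*{The two ends of the curve}
Let $q(x,s)$ and $y(x,s)$ denote the solution that corresponds to the point $s$ of the curve. Then $\partial_sq=W(x,-\tau)D\Psi\,\tg$, and Proposition \ref{prop:inner}(iii) gives $\partial_sy(\tau,s)=\theta(s)+\OO(\tau)$. As $gH_\eps\ge0$, Proposition \ref{prop:inner}(i) gives
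\[
\partial_x(y-y_0)\ge-C|q-q_0|\ge-C|s|-o_\eps .
\]
At $x=-\tau$ we have $y-y_0=s+\OO(\tau|s|)+o_\eps$, and at $x=0$ we have $y-y_0\ge\eps v_1$. Integrating from each of these two points up to $\tau$,
\[
y(\tau,s)-y_0(\tau)\ge\max\{s,0\}-C\tau|s|-o_\eps .
\]
Since $y(\tau,0)-y_0(\tau)=o_\eps$, it follows that
\begin{equation}\label{eq:mean}
\int_0^s\theta(t)\,dt\ge\max\{s,0\}-C\tau|s|-o_\eps,\qquad |s|\le r .
\end{equation}

Let $\kappa>1$. Integrating \eqref{eq:Mprime} and using \eqref{eq:mean}, we get $M(s)\ge c_1|s|-o_\eps$ for small $\tau$. Hence $\mu^*=o_\eps$ and $M(\pm r)>\mu_0$, which proves (c).

For $\kappa<1$ as well as for $\kappa>1$ we now have $c_1|s|\le|M(s)|+o_\eps$. So the fixed points tend to $0$ as $(\mu,\eps)\to0$. By Proposition \ref{prop:inner}(i) the cycles tend to $\Gamma_0$, and (a) is proved.

\subsubsection*{Uniqueness of the saddle-node}
Assume (C) and $\kappa>1$, and let $M'(\bar s)=0$. By \eqref{eq:Mprime}, $\theta(\bar s)=\theta^*+\OO(\tau)$, where $\theta^*=1-1/\kappa\in(0,1)$. So Proposition \ref{prop:convex} applies, with $\vartheta$ depending only on $\kappa$. Write $\Delta$ for increments from $s_1$ to $s_2$. Since $-(I-A)^{-1}A\e=\m$,
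\[
\Delta(DF)=E\big(g_0\theta^*\m\e^T+\OO(\tau)\big).
\]
Subtracting the identities $DF\,\tg=0$ at $s_2$ and $s_1$ gives $DF|_{s_2}\Delta\tg=-\Delta(DF)\,\tg(s_1)$. The $s$ component of $\Delta\tg$ is zero and $\e^T\tg=1$, so
\[
\big(\Lambda+\OO(\tau)\big)(\Delta\xi',\Delta M')=-E\big(g_0\theta^*\m+\OO(\tau)\big).
\]
By \eqref{eq:Lambda} and $\kappa\theta^*=\kappa-1$, for small $\tau$,
\[
\Delta M'=E\big(g_0(\kappa-1)+\OO(\tau)\big)\ge s_2-s_1 .
\]
Thus the continuous function $M'$ is strictly increasing near each of its zeros, and therefore it has at most one zero. It has one, because the minimum of $M$ is interior. This gives \eqref{eq:nondeg} and the number of cycles.

If $n=1$, then $\partial_sF=(P_{\mu,\eps}'-1)/(\lambda-1)$ and $\partial_\mu F<0$. So $P'_{\mu,\eps}-1$ has the sign of $M'$. As $P'_{\mu,\eps}>0$, the cycle with $s<s^*$ is attracting and the other one is repelling. This proves (d).

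\subsubsection*{The multiplier $-1$}
Under the hypotheses of (e), the function $\chi(\theta)=\det(I+A\Pi_\theta)$ is affine, with nonzero slope $\chi'$ and a zero $\theta^\flat\in(0,1)$. By \eqref{eq:DP}, along the curve,
\[
G(s):=\det(I+D_\zeta P)=\chi(\theta(s))+\OO(\tau).
\]
By \eqref{eq:mean} at $s=\pm r$, the function $\theta(s)$ takes a value at least $1-C\tau$ and a value at most $C\tau$. Hence $G$ has a zero. At any zero $\theta=\theta^\flat+\OO(\tau)$. Since $A\e\e^T=\partial_\theta(A\Pi_\theta)$, Proposition \ref{prop:convex} gives $\Delta G=E\big(g_0\theta^\flat\chi'+\OO(\tau)\big)$ near it. So $G/\chi'$ is strictly increasing near each of its zeros, and the zero is unique. \qed

\subsection{Some examples}\label{sec:examples}

Let $c>0$ and $\kappa>1$, in any dimension.

\smallskip
\noindent(1) For $\varphi=\tanh$ we have $h(v)=\exp(-2v)$, $\gamma=0$ and $\sigma_\eps=\eps/2$. Therefore
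\[
\mu^*=\frac\eps4\log\frac{2\pi g_0^2}{c\,\eps}+\frac\eps2\big(\kappa\log\kappa-(\kappa-1)\log(\kappa-1)\big)+o(\eps).
\]

\noindent(2) Consider the $C^\infty$ Sotomayor-Teixeira function equal to $\tanh\frac{v}{1-v^2}$ on $(-1,1)$. There $h(v)=\exp\big(\frac1{1+v}-\frac1{1-v}\big)$ and $\gamma=0$. We find $1-v_\eps\sim2/\log(1/\eps)$ and $\sigma_\eps\sim\eps(1-v_\eps)^2$. The correction to $\eps$ is no longer a power:
\[
\mu^*=\eps-\frac{(2+o(1))\,\eps}{\log(1/\eps)} .
\]

\noindent(3) For $\varphi=\frac2\pi\arctan$ we have $\gamma=1$ and
\[
\mu^*=\big(1+\omega_1(\kappa)+o(1)\big)\Big(\frac{g_0^2}{\pi^2c}\Big)^{1/3}\eps^{2/3},
\]
in agreement with the order found in \cite{K20}.

\smallskip
\noindent(4) Let $\varphi$ be a Sotomayor-Teixeira function, smooth on $[-1,1]$, with $1-\varphi(v)\sim2\alpha(1-v)^p$ as $v\uparrow1$, where $\alpha>0$ and $p\ge2$ is an integer. Then $\gamma=-1/p$ and
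\begin{equation}\label{eq:finite}
\mu^*=\eps-\Big(1-\frac{\omega_{-1/p}(\kappa)}p\Big)\Big(\frac{c}{p\alpha^2g_0^2}\Big)^{\frac1{2p-1}}\eps^{\frac{2p}{2p-1}}+\OO\big(\eps^{\frac{2p+1}{2p-1}}\big).
\end{equation}
The remainder is justified in Section \ref{sec:value}. For $n=1$ and $p=2$ this recovers the expansion of \cite{BS21}.

\section{Generic transition functions}\label{sec:G}

Let $\TT$ be the set of functions $\varphi\in C^\infty(\RR)$ with $\varphi(v)=\pm1$ for $\pm v\ge1$ and $\varphi'>0$ on $(-1,1)$, with the $C^\infty$ topology. It is a $G_\delta$ subset of a complete metric space, hence a Baire space. We show that for most of its elements the words ``at least two'' in Theorem \ref{thm:main}(c) cannot be complemented by any upper bound.

\begin{theorem}\label{thm:generic}
There is a dense $G_\delta$ set $\GG\subset\TT$ with the following property. Take any $\varphi\in\GG$, any family satisfying (H1) and (H2) with $c>0$ and $\kappa>1$, and any $N\in\mathbb N$. Then there are arbitrarily small $\eps>0$ such that $Z_{\mu,\eps}$ has at least $N$ cycles for all $\mu$ in an open interval containing $\eps$. For almost every $\mu$ in this interval, no cycle has the multiplier $1$.
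\end{theorem}

In the plane this gives at least $N$ hyperbolic limit cycles, arbitrarily close to any hyperbolic repelling cycle that grazes at a fold.

The idea is the following. An orbit of \eqref{eq:model} that reaches the depth $|Y|$, where $Y=T^2+\eta$, descends with a speed of order $\sqrt{|Y|}$. It hardly notices the layer if $k(Y)\ll\sqrt{|Y|}$, and it is stopped if $k(Y)\gg\sqrt{|Y|}$. A monotone $k$ can alternate between these two regimes. Long pieces of such a profile can then be placed in the flat end of $\varphi$.

\subsection{An oscillating profile}

Fix a function $k\in C^\infty(\RR)$ with $k=0$ on $[0,\infty)$, $k'<0$ on $(-\infty,0)$, and
\begin{equation}\label{eq:wild}
\liminf_{Y\to-\infty}\frac{k(Y)}{\sqrt{|Y|}}=0,\qquad \limsup_{Y\to-\infty}\frac{k(Y)}{\sqrt{|Y|}}=\infty .
\end{equation}
For instance, one can take $k(Y)=|Y|^{\frac12+\frac14\sin\log\log|Y|}$ for large negative $Y$. This function is monotone, because $d\log k/d\log|Y|\ge\frac12-\frac{\sqrt2}4>0$.

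\begin{lemma}\label{lem:wild}
For every $\kappa>1$,
\[
\liminf_{S\to-\infty}\MM_k(S)=-\infty,\qquad \limsup_{S\to-\infty}\MM_k(S)=+\infty .
\]
\end{lemma}

\begin{proof}
Let $S<0$. The solution of \eqref{eq:model} equals $S$ for $T\le-\sqrt{|S|}$ and is nondecreasing. So $k(T^2+\eta)$ is at most $k(S)$, and it vanishes for $|T|\ge\sqrt{|S|}$. Hence
\[
\MM_k(S)\le-|S|+2\kappa\sqrt{|S|}\,k(S),
\]
and the first limit follows from \eqref{eq:wild}.

Now take $Y_i\to-\infty$ with $k(Y_i)^2/|Y_i|\to\infty$, and put $S=-k(Y_i)^2/4$. The function $Y=T^2+\eta$ vanishes at $T=-\sqrt{|S|}$ and solves $Y'=2T+k(Y)$. For later times $2T+k(Y_i)>0$, so $Y$ cannot go below $Y_i$. Thus $\eta(+\infty)\ge\eta(0)=Y(0)\ge Y_i$, and
\[
\MM_k(S)=\kappa\,\eta(+\infty)+(\kappa-1)|S|\ge\kappa Y_i+\tfrac14(\kappa-1)k(Y_i)^2\to+\infty .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}

For $j\ge1$, let $\GG_j$ be the set of those $\varphi\in\TT$ for which there are $\delta\in(0,1/j)$ and $\rho\in(0,\delta/j)$ with
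\begin{equation}\label{eq:Gj}
\max_{-j\le Y\le0}\Big|\frac{h(1+\delta Y)}\rho-k(Y)\Big|<\frac1j .
\end{equation}
This set is open. To see that it is dense, take $\varphi\in\TT$ and put $\tilde\varphi(v)=\varphi(v/(1-\delta_0))$ for small $\delta_0>0$. This function is $C^\infty$ close to $\varphi$ and equals $1$ on $[1-\delta_0,\infty)$. Let $\delta=\delta_0/j$. Choose a small $\alpha>0$ and $\psi\in\TT$ such that
\[
1-\psi(1+\delta Y)=2\alpha k(Y),\qquad -j\le Y\le0 .
\]
For $0<t<1$ the function $\varphi_t=(1-t)\tilde\varphi+t\psi$ belongs to $\TT$, and $\varphi_t\to\tilde\varphi$ as $t\to0$. With $\rho=t\alpha$, the corresponding function $h_t$ satisfies
\[
\frac{h_t(1+\delta Y)}{\rho}=\frac{k(Y)}{1-\rho k(Y)},\qquad -j\le Y\le0 .
\]
Hence $\varphi_t\in\GG_j$ for small $t$. By Baire's theorem, $\GG=\bigcap_j\GG_j$ is a dense $G_\delta$ set. Its definition does not involve the vector fields.

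Let $\varphi\in\GG$, and let $\delta_j,\rho_j$ satisfy \eqref{eq:Gj}. Given the family, put
\[
\sigma_j=\frac{g_0^2\rho_j^2}{c},\qquad b_j=\eps_j=\frac{\sigma_j}{\delta_j}.
\]
Then $\sigma_j\to0$ and $b_j/\sqrt{\sigma_j}=g_0\rho_j/(\sqrt c\,\delta_j)\to0$, so also $\eps_j\to0$. The functions of Proposition \ref{prop:limit} are $k^j(Y)=h(1+\delta_jY)/\rho_j$. They vanish for $Y\ge0$ and converge pointwise to $k$. Therefore \eqref{eq:limit} holds.

By Lemma \ref{lem:wild} there are $S_0>S_1>\dots>S_N$ at which $\MM_k$ is alternately larger than $2$ and smaller than $-2$. For large $j$, the values $M_{\eps_j}(\eps_j+\sigma_jS_i)$ are then alternately larger than $\eps_j+\sigma_j$ and smaller than $\eps_j-\sigma_j$. So the equation $M_{\eps_j}(s)=\mu$ has at least $N$ solutions whenever $|\mu-\eps_j|<\sigma_j$. By Sard's theorem, almost every $\mu$ is a regular value of the $C^1$ function $M_{\eps_j}$. Theorem \ref{thm:main}(a) concludes the proof. \qed

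\begin{remark}
If in the density argument we take a function $\psi$ that is concave near $1$, then $\varphi_t$ satisfies (C). So the functions that give a single saddle-node are also dense in $\TT$, although they form a meager set. Arbitrarily $C^\infty$ small changes of the transition function lead from either behavior to the other.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{The inner map: proof of Proposition \ref{prop:inner}}

On $y=\eps v_1$ we have $H_\eps=1$ and $dy/dx=f+g>0$. The initial value of $y$ is close to $y_0(-\tau)>0$. So, as long as the solution stays in the coordinate neighborhood, $y\ge\eps v_1$ and $0\le H_\eps(y)\le1$. Since $y_0\ge0$,
\[
\frac d{dx}|q-q_0|^2\le C|q-q_0|^2+2gH_\eps(y)(y-y_0)\le C|q-q_0|^2+C\sup_{0<y\le1}y\min\{1,H_\eps(y)\}.
\]
For every $\delta>0$ the supremum is at most $\max\{\delta,H_\eps(\delta)\}$, so it is $o_\eps$. Gronwall's inequality gives (i), and shows that the solution stays in the neighborhood up to $x=\tau$.

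By (i), $y\to y_0$ uniformly as $(\zeta,\mu,\eps)\to0$. Since $y_0$ has its only minimum at $0$, any minimum point $x_m$ of $y$ is interior and tends to $0$. At this point $gH_\eps(y)=-f$, and $f(x_m,q(x_m))\to0$. As $H_\eps$ is nonincreasing, this proves (ii).

The matrix of the variational equation is
\begin{equation}\label{eq:var}
L+gH_\eps'(y)\,\e\e^T,\qquad L=D_q(V,0)+H_\eps(y)\,\e\,D_qg,
\end{equation}
and $\|L\|\le C$. Without the term $L$, the fundamental matrix would be $\Pi_{\theta(x,x')}$, which has norm at most $1$. Variation of constants gives
\[
W(x,x')=\Pi_{\theta(x,x')}+\int_{x'}^x\Pi_{\theta(x,t)}L(t)W(t,x')\,dt .
\]
By Gronwall's inequality $\|W\|\le\exp(2C\tau)$, and (iii) follows. \qed

\subsection{Convexity: proof of Proposition \ref{prop:convex}}

We write $H=H_\eps$. Subscripts $1,2$ refer to $s_1,s_2$, and $\Delta$ denotes the increment from $s_1$ to $s_2$. By Proposition \ref{prop:inner}(ii), if $r_1$ is small, all the orbits considered satisfy $H(y)<h(v_0)$. So they lie in $\{y>\eps v_0\}$, where $H$ is convex and $|H'|$ is nonincreasing.

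Along the curve $\partial_sq=W(x,-\tau)D\Psi\,(\xi',1,\mu')$. Hence $|\partial_sq|\le C$ and $\partial_sy=\theta(x,-\tau)+\OO(\tau)$. At $\bar s$ we have $\theta(x,-\tau)\ge\bar\theta\ge\vartheta$. Therefore, for small $\tau$ and for $s_1<s_2$ close to $\bar s$,
\begin{equation}\label{eq:order}
|\Delta q|\le C\Delta s,\qquad \Delta y\ge\delta:=\tfrac12\vartheta\,\Delta s,\qquad \int_{-\tau}^\tau|H'(y_1)|\,dx\le C .
\end{equation}
The last bound holds because $\theta(s_1)\ge\vartheta/2$. Define
\[
E=\int_{-\tau}^\tau\big(H'(y_2)-H'(y_1)\big)\,dx .
\]
By convexity the integrand is nonnegative.

\subsubsection*{The quotient $E/\Delta s$ is large}
Let $x_m$ be a minimum point of $y_1$, and put $y_{\min}=y_1(x_m)$ and $y_{\rm in}=y_1(-\tau)$. Since $|dy_1/dx|\le C$ and $H'(y_2)\ge H'(y_1+\delta)\ge H'(y_1)$,
\begin{align}
CE&\ge\int_{-\tau}^{x_m}\big(H'(y_1+\delta)-H'(y_1)\big)\Big(-\frac{dy_1}{dx}\Big)dx
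=\int_{y_{\min}}^{y_{\rm in}}\big(H'(y+\delta)-H'(y)\big)\,dy\notag\\
&=\big(H(y_{\min})-H(y_{\min}+\delta)\big)-\big(H(y_{\rm in})-H(y_{\rm in}+\delta)\big)\notag\\
&\ge\delta\,\big(|H'(y_{\min}+\delta)|-|H'(y_{\rm in})|\big).\label{eq:E}
\end{align}
Let $\bar y(x)$ be the solution for $s=\bar s$. As $s_1,s_2\to\bar s$, the last bracket tends to $|H'(\min\bar y)|-|H'(\bar y(-\tau))|$.

Fix any $\tau'\in(0,\tau)$. By Proposition \ref{prop:inner}(i) and \eqref{eq:tail}, $H'(\bar y(x))\to0$ uniformly on $\tau'\le|x|\le\tau$ as $r_1\to0$. In particular $H'(\bar y(-\tau))\to0$. On the other hand, $\bar\theta\le1-\vartheta$ implies
\[
\vartheta\le\int_{-\tau}^\tau g|H'(\bar y)|\,dx\le C\tau'|H'(\min\bar y)|+C\sup_{\tau'\le|x|\le\tau}|H'(\bar y(x))| .
\]
Since $\tau'$ is arbitrary, $|H'(\min\bar y)|\to\infty$ as $r_1\to0$, uniformly over the orbits that satisfy the hypotheses. By \eqref{eq:E} we can make $E/\Delta s$ larger than any given number, which may depend on $\tau$. It suffices to take $r_1$ small and then $s_1,s_2$ close to $\bar s$. In particular we may assume $\Delta s\le\tau E$.

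\subsubsection*{The increment of $DP$}
By \eqref{eq:var} and variation of constants,
\[
\Delta W(\tau,-\tau)=\int_{-\tau}^\tau W_2(\tau,x)\Big[\Delta L+\Delta g\,H'(y_1)\,\e\e^T+g_2\big(H'(y_2)-H'(y_1)\big)\e\e^T\Big]W_1(x,-\tau)\,dx .
\]
By convexity $|H(y_2)-H(y_1)|\le|H'(y_1)|\,\Delta y$. So the first two terms in the bracket are bounded by $C(1+|H'(y_1)|)\Delta s$. By \eqref{eq:order} they contribute $\OO(\Delta s)=\OO(\tau E)$.

For the third term, $g_2=g_0+\OO(\tau)$, and Proposition \ref{prop:inner}(iii) gives
\[
W_2(\tau,x)\,\e\e^TW_1(x,-\tau)=\theta_2(\tau,x)\theta_1(x,-\tau)\,\e\e^T+\OO(\tau)=\bar\theta\,\e\e^T+\OO(\tau),
\]
uniformly in $x$, for $s_1,s_2$ close to $\bar s$. The weight $H'(y_2)-H'(y_1)$ is nonnegative and has integral $E$. Hence
\[
\Delta W(\tau,-\tau)=E\big(g_0\bar\theta\,\e\e^T+\OO(\tau)\big).
\]

Finally, $DP=DR_\eps\,W(\tau,-\tau)\,D\Psi$. By \eqref{eq:ext}, the increments of $DR_\eps$ and $D\Psi$ are at most $C_\tau\Delta s$. This is at most $\tau E$ after reducing $r_1$. By \eqref{eq:DR}, $DR_\eps\,\e=A\e+\OO(\tau)$, and the proposition follows. \qed

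\subsection{The scaling limit: proof of Proposition \ref{prop:limit}}

We omit the index $j$ in $\eps,\sigma,b$, and put $\nu=(|b|+\sigma)/\sqrt\sigma$, which tends to $0$. We shall construct an approximate zero of $F$ and apply \eqref{eq:approx}. Fix $S$ and a real number $J$, to be chosen later, and put
\[
\bar\mu=b+\sigma(S+\kappa J),\qquad \bar\zeta=z_{\bar\mu}-\sigma J\m .
\]
Then $\e^T\bar\zeta=b+\sigma S$ and $|\bar\zeta|+|\bar\mu|\le C_S\nu\sqrt\sigma$. Here and below $C_S$ denotes constants that are independent of $j$, and bounded when $S$ and $J$ are bounded.

\subsubsection*{The rescaled equation}
Write the solution of \eqref{eq:local} with label $\bar\zeta$ and parameter $\bar\mu$ as $w(x)=\Phi(x,\zeta(x),\bar\mu)$. Then $\zeta(-\tau)=\bar\zeta$, the function $\zeta(x)$ tends uniformly to $0$ by Proposition \ref{prop:inner}(i), and
\[
\frac{d\zeta}{dx}=g_0H_\eps(y)B,\qquad B=\frac g{g_0}(D_\zeta\Phi)^{-1}\e=\e+\OO(|x|+|\zeta|+|\bar\mu|).
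\]
Introduce $T$, $Y$ and $\eta$ by
\[
x=\sqrt{\sigma/c}\;T,\qquad y=b+\sigma Y,\qquad \e^T\zeta=b+\sigma\eta .
\]
On the interval $|T|\le\tau\sqrt{c/\sigma}$ we obtain
\begin{equation}\label{eq:scaled}
\frac1\sigma\frac{d\zeta}{dT}=k^j(Y)\,B,\qquad \frac{d\eta}{dT}=k^j(Y)\,\e^TB .
\end{equation}
For small $\tau$ and large $j$ we have $\e^TB\ge\frac12$ and $|B|\le2$. So $\eta$ is nondecreasing, starts at $S$, and $|\zeta-\bar\zeta|\le4\sigma(\eta-S)$. Moreover,
\[
y=\e^T\zeta+y_0(x)+\OO\big(|x|(|\zeta|+|\bar\mu|)\big),\qquad y_0(x)=cx^2+\OO(x^3).
\]
Dividing by $\sigma$,
\begin{equation}\label{eq:Y}
|Y-\eta-T^2|\le C|x|\,(T^2+\eta-S)+C_S\,\nu|T| .
\end{equation}
Hence, for small $\tau$ (independent of $S$) and large $j$,
\begin{equation}\label{eq:Ylow}
Y\ge S-1+\tfrac12T^2+\tfrac12(\eta-S).
\end{equation}

\subsubsection*{An integrable bound}
The function $k^j(Y(T))$ is largest at a minimum point of $y$, which is interior. If $Y\ge1$ at that point, the maximum is at most $C_0$. Otherwise \eqref{eq:Ylow} bounds $T$ and $\eta$ there, so that $|x|+|q|\le C_S\sqrt\sigma$. Then $gH_\eps(y)=-f\le C_S\sqrt\sigma$, and the maximum is at most $C_S$. Combining this with \eqref{eq:Ylow} and the hypothesis on $k^j$, we get
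\begin{equation}\label{eq:dom}
0\le k^j(Y(T))\le C_S(1+T^2)^{-\beta}.
\end{equation}
The right hand side is integrable, because $\beta>\frac12$.

\subsubsection*{Passage to the limit}
Extend $\eta$ by constants to all $T\in\RR$. By \eqref{eq:scaled} and \eqref{eq:dom}, these functions are uniformly bounded and uniformly Lipschitz. Take any subsequence that converges locally uniformly, with limit $\eta_\infty$. By \eqref{eq:Y}, $Y(T)\to T^2+\eta_\infty(T)$ for every $T$, and also $B\to\e$. The $k^j$ are monotone and their pointwise limit is continuous, so $k^j(Y(T))\to k(T^2+\eta_\infty(T))$. By dominated convergence,
\[
\eta_\infty(T)=S+\int_{-\infty}^Tk\big(t^2+\eta_\infty(t)\big)\,dt .
\]
Thus \eqref{eq:model} has a bounded solution. Since it is unique, the whole sequence converges, and \eqref{eq:scaled} gives
\begin{equation}\label{eq:jump}
\zeta(\tau)=\bar\zeta+\sigma\big(J_k(S)\,\e+o(1)\big).
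\end{equation}

Now choose $J=J_k(S)$, so that $\zeta(\tau)=z_{\bar\mu}+\sigma J(\e-\m)+o(\sigma)$. The hypothesis on $k^j$ gives $H_\eps(y_\tau)=\OO(\sigma^{\beta+1/2})=o(\sigma)$. By \eqref{eq:ext},
\begin{equation}\label{eq:close}
P(\bar\zeta,\bar\mu)=P^+_{\bar\mu}(\zeta(\tau))+o(\sigma)=z_{\bar\mu}+\sigma JA(\e-\m)+o(\sigma)=\bar\zeta+o(\sigma),
\end{equation}
because $A(\e-\m)=-\m$ by \eqref{eq:kappa}. Then \eqref{eq:approx} gives $M_\eps(b+\sigma S)=\bar\mu+o(\sigma)$, which is \eqref{eq:limit} at the point $S$. The convergence is locally uniform, since by \eqref{eq:Mprime} the left hand side of \eqref{eq:limit} is Lipschitz in $S$, uniformly in $j$.

\subsubsection*{The rate}
Under the additional hypotheses, \eqref{eq:Ylow} shows that the right hand sides of \eqref{eq:scaled} vanish outside a bounded interval of $T$, independent of $j$. The same is true for \eqref{eq:model}. On this interval $x=\OO(\nu)$, $B=\e+\OO(\nu)$ and, by \eqref{eq:Y},
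\[
k^j(Y)=k(T^2+\eta)+\OO(d_j+\nu).
\]
By Gronwall's inequality, the term $o(1)$ in \eqref{eq:jump} is $\OO(d_j+\nu)$. For large $j$ we have $R_\eps=R_0$, and $DP^+_{\bar\mu}=A+\OO(|b|+\sigma)$ between $z_{\bar\mu}$ and $\zeta(\tau)$. So the errors in \eqref{eq:close} are $\OO(\sigma(d_j+\nu))$, uniformly for bounded $S$. We conclude again with \eqref{eq:approx}. \qed

\subsection{The bifurcation value: proof of Theorem \ref{thm:value}}\label{sec:value}

By \eqref{eq:mises}, $h''>0$ on a left neighborhood of $v_+$. If $v_+$ is finite, $h$ is $C^1$ across it and vanishes beyond it. So (C) holds. Moreover $h|h'|$ decreases strictly to $0$ as $v\uparrow v_+$. Hence $v_\eps$ is well defined and tends to $v_+$.

We apply Proposition \ref{prop:limit}, along an arbitrary sequence $\eps\to0$, with $b=\eps v_\eps$ and $\sigma=\sigma_\eps$. From the definitions,
\[
\sigma=\frac{g_0^2}c\,h(v_\eps)^2\to0,\qquad \frac{b^2}\sigma=\frac{g_0^2}c\big(v_\eps h'(v_\eps)\big)^2\to0 .
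\]
The second limit follows from $h'(v_+)=0$ if $v_+$ is finite, and from \eqref{eq:tail} otherwise. Put $\ell=-h/h'$ and $\ell_\eps=\ell(v_\eps)$. Condition \eqref{eq:mises} means that $\ell'\to\gamma$ at $v_+$. The rescaled profile is
\[
k^\eps(Y)=\frac{h(v_\eps+\ell_\eps Y)}{h(v_\eps)}=\exp\Big(-\int_0^Y\frac{\ell_\eps\,dt}{\ell(v_\eps+\ell_\eps t)}\Big),
\]
where the second expression is valid while $v_\eps+\ell_\eps Y$ lies in the left neighborhood of $v_+$.

\subsubsection*{Convergence of the profiles}
This step is the classical argument of von Mises (see \cite{dHF}). If $v_+=\infty$, then $\ell(v)/v\to\gamma$, and so $v_\eps+\ell_\eps t=v_\eps(1+\gamma t+o(1))$. If $v_+<\infty$, convexity gives $\ell(v)\le v_+-v$. Then $\ell(v)/(v_+-v)\to-\gamma$, and so $v_+-v_\eps-\ell_\eps t=(v_+-v_\eps)(1+\gamma t+o(1))$.

In both cases $v_\eps+\ell_\eps t$ tends to $v_+$ from the left, locally uniformly on $\{1+\gamma t>0\}$. Hence $\ell(v_\eps+\ell_\eps t)/\ell_\eps\to1+\gamma t$ and $k^\eps\to k_\gamma$ on that set. By monotonicity the convergence holds on all of $\RR$.

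Choose $\gamma'$ with $\max\{\gamma,0\}<\gamma'<2$. For small $\eps$ we have $\ell(v)\le\ell_\eps+\gamma'(v-v_\eps)$ on $[v_\eps,v_+)$. Therefore $k^\eps(Y)\le(1+\gamma'Y)^{-1/\gamma'}$ for $Y\ge0$. So Proposition \ref{prop:limit} applies, with $\beta=1/\gamma'$.

\subsubsection*{Convergence of the minima}
Since $\gamma>-1$, the function $k_\gamma$ is convex, and so $k_\gamma(Y)\ge1-Y$. Let $\eta$ solve \eqref{eq:model} with $k=k_\gamma$, and put $U=\eta+(T-1)^2$. Then
\[
U'\ge1-T^2-\eta+2(T-1)=-U .
\]
As $U>0$ for large negative $T$, it is positive everywhere. In particular $\eta(+\infty)\ge\eta(1)>0$. Together with $J_{k_\gamma}\ge0$, this gives
\[
\MM_{k_\gamma}(S)\ge\max\{S,(1-\kappa)S\}.
\]
Thus the continuous function $\MM_{k_\gamma}$ attains its minimum in an interval $[-S_0,S_0]$ with $\MM_{k_\gamma}(\pm S_0)>\MM_{k_\gamma}(0)$. For small $\eps$ the left hand side of \eqref{eq:limit} satisfies the same inequalities. By Theorem \ref{thm:main}(d) it first decreases and then increases, so its minimum is also attained in $[-S_0,S_0]$. Uniform convergence on this interval proves \eqref{eq:value}.

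For $\gamma=0$, equation \eqref{eq:model} reads $(\exp\eta)'=\exp(-T^2)$. Hence
\[
\MM_{k_0}(S)=S+\kappa\log\big(1+\sqrt\pi\,\exp(-S)\big).
\]
The minimum is at $\exp S=\sqrt\pi\,(\kappa-1)$, and this gives the stated value of $\omega_0(\kappa)$. \qed

\subsubsection*{The remainder in \eqref{eq:finite}}
Put $d=\big(c\eps/(p\alpha^2g_0^2)\big)^{1/(2p-1)}$. On the left of $1$, the function $h$ is $\alpha(1-v)^p$ times a smooth function equal to $1$ at $v=1$. Therefore
\[
1-v_\eps=d\,(1+\OO(d)),\qquad \sigma_\eps=\frac{\eps d}p\,(1+\OO(d)),
\]
and $k^\eps=k_{-1/p}+\OO(d)$ on compact sets. For small $\eps$ the functions $k^\eps$ vanish on $[2p,\infty)$. Finally $|b|/\sqrt\sigma+\sqrt\sigma=\OO(d^{p-1})=\OO(d)$. By the last part of Proposition \ref{prop:limit}, the term $o(1)$ in \eqref{eq:value} is $\OO(d)$, and \eqref{eq:finite} follows.

\end{document}
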